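\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb R}\newcommand{\E}{\mathbb E}\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}\newcommand{\dd}{\mathrm d}\newcommand{\e}{\mathrm e}
\newcommand{\w}{\mathbf w}\newcommand{\BB}{\mathbf B}\newcommand{\vv}{\varepsilon}
\newcommand{\Ent}{\operatorname{Ent}}

\title{\bf Harnack Inequalities with Optimal Cost for Multiplicative Fractional Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Harnack inequality with an arbitrary power $p>1$ and the log-Harnack inequality are proved for uniformly elliptic equations in $\R^d$ driven by multiplicative fractional noise with Hurst parameter $H>1/4$. The cost is the square of the Cameron--Martin control distance, and it is optimal for each equation. It can be replaced by the squared Euclidean distance when $H\le 1/2$, but in general not when $H>1/2$, where the worst growth is exactly $|x-y|^{1+2H}$. The proof combines a coupling by change of measure with an approximate triangle inequality for the control distance.
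\end{abstract}

\noindent AMS subject classification: 60H10, 60G22, 60L20.\\
\noindent Keywords: Harnack inequality, fractional Brownian motion, rough path, control distance.

\section{Introduction}

Let $B=(B_t)_{t\in\R}$ be an $m$-dimensional fractional Brownian motion with Hurst parameter $H\in(1/4,1)$ and $B_0=0$. Consider on $\R^d$ the equation
\begin{equation}\label{E}
\dd X_t=b(X_t)\,\dd t+\sigma(X_t)\,\dd B_t,\qquad t\in[0,1],
\end{equation}
understood in Young's sense if $H>1/2$, and through the geometric rough path lift of \cite{CQ} otherwise. Let $X^x$ be the solution starting at $x$, let $P_T(x,\cdot)$ be the law of $X_T^x$, and put
$$P_Tf(x)=\E f(X_T^x),\qquad f\in\mathscr B_b(\R^d).$$
For $H\ne1/2$ these operators do not form a semigroup, and there is no generator to work with. We show that they nevertheless satisfy Wang's Harnack inequalities, and we identify the cost. Throughout we assume:
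\begin{enumerate}
\item[(A)] $b\colon\R^d\to\R^d$ and $\sigma\colon\R^d\to\R^{d\times m}$ are smooth and bounded together with all their derivatives, and $\sigma\sigma^*\ge\kappa I_d$ for some $\kappa>0$.
\end{enumerate}
Positive constants $c,C$ depend only on $H,d,m,\kappa$, the bounds in (A), and the parameters shown as subscripts.

Let $\HH$ be the Cameron--Martin space of $B$. Up to a constant factor, $\|h\|:=\|h\|_\HH$ is the norm of $\dot h$ in the homogeneous Sobolev space of order $H-1/2$ on $\R$. In particular,
\begin{equation}\label{N}
\begin{aligned}
\|h\|&\le C\|\dot h\|_{L^{1/(1-H)}}&&\text{if }H\le1/2,\\
\|h\|^2&=c\iint_{\R^2}\frac{|\dot h_s-\dot h_t|^2}{|s-t|^{2H}}\,\dd s\,\dd t&&\text{if }H>1/2.
\end{aligned}
\end{equation}
Write $\|h\|_{q;I}$ for the $q$-variation of $h$ on an interval $I$. Take $q=1$ if $H\ge1/2$, and any $q\in((H+\frac12)^{-1},2)$ if $H<1/2$. By scaling and the embedding of \cite{FV06},
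\begin{equation}\label{S}
\|h_{s+\lambda\,\cdot}-h_s\|=|\lambda|^H\|h\|,\qquad \|h\|_{q;I}\le C|I|^H\|h\|.
\end{equation}
We say that $h\in\HH$ \emph{steers} $x$ to $y$ if the solution of the Young equation $\dd\Gamma_t=\sigma(\Gamma_t)\,\dd h_t$ with $\Gamma_0=x$ satisfies $\Gamma_1=y$. The \emph{control distance} is
$$\rho(x,y)=\inf\{\|h\|:\ h\text{ steers }x\text{ to }y\}.$$
It is symmetric by (\ref{S}) and time reversal. Finally, $\Ent(\mu|\nu)$ denotes relative entropy.

\begin{thm}\label{T}
Assume {\rm(A)}. The following statements hold for all $T\in(0,1]$ and $x,y\in\R^d$.
\begin{enumerate}
\item[$(1)$] For every $p>1$ and every nonnegative $f\in\mathscr B_b(\R^d)$,
$$(P_Tf(y))^p\le P_Tf^p(x)\exp\bigg[\frac{C_p\,\rho(x,y)^2}{T^{2H}}\bigg].$$
\item[$(2)$] For every $f\in\mathscr B_b(\R^d)$ with $\inf f>0$,
$$P_T\log f(y)\le\log P_Tf(x)+\frac{C\rho(x,y)^2}{T^{2H}}.$$
\item[$(3)$] For every $\vv\in(0,1)$,
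$$\bigg|\Ent\big(P_T(y,\cdot)\,\big|\,P_T(x,\cdot)\big)-\frac{\rho(x,y)^2}{2T^{2H}}\bigg|\le\frac{\vv\rho(x,y)^2}{T^{2H}}+C_\vv.$$
In particular, if $(1)$ or $(2)$ holds at $(T,x,y)$ for all $f$ with a number $\Psi$ in place of the cost, then $\Psi\ge\frac14T^{-2H}\rho(x,y)^2-C$.
\end{enumerate}
\end{thm}

\paragraph{Remark} (i) Inequalities of the form (1) and (2) were introduced for diffusions in \cite{W97} and \cite{RW,W10}, and multiplicative Brownian noise was treated in \cite{W11}. For fractional noise they are due to Fan \cite{F12,F13}, with cost proportional to $|x-y|^2$, when $\sigma$ does not depend on the state. See \cite{DS,FHL} for extensions under the same restriction. In \cite{F13} state-dependent noise is reached only for scalar equations, by the Lamperti transform. For general $\sigma$ there are derivative formulas and gradient bounds \cite{BO13,HP}, as well as density estimates \cite{BNOT,BO15,GOT1}, but to our knowledge the Harnack inequalities have remained open. Theorem \ref{T} settles this problem under (A).

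(ii) For $H\ne1/2$ no triangle inequality is available for $\rho$; see the discussion in \cite{GOT2}. What makes every $p>1$ accessible is the substitute
\begin{equation}\label{TR}
\rho(y,z)\le(1+\vv)\rho(x,z)+C_\vv\,\rho(x,y),\qquad\vv\in(0,1),
\end{equation}
which we prove in Subsection 2.3 without using ellipticity.

(iii) In contrast with the results for additive noise, our constants depend on the dimension. We do not determine the growth of $C_p$ as $p\downarrow1$.

(iv) The next result compares $\rho$ with the Euclidean distance. The local equivalence of the two is known from \cite{GOT1}. The growth of $\rho$ at large scales and its relation to the tails of $X^x_1$ are studied in \cite{BGW}. We prove the estimates of this kind that we need, and claim no priority for them.

\begin{prp}\label{P}
Assume {\rm(A)}.
\begin{enumerate}
\item[$(1)$] $c\,(1\wedge|x-y|)\le\rho(x,y)\le C|x-y|(1+|x-y|)^{(H-1/2)^+}$.
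\item[$(2)$] If $d=m$ and $\langle\sigma(x)v,v\rangle\ge\kappa|v|^2$ for all $x,v$, then $\rho(x,y)\le C|x-y|$.
\item[$(3)$] Let $H>1/2$, $d=m=2$ and
$$\sigma(x)=\begin{pmatrix}\cos x_1&\sin x_1\\-\sin x_1&\cos x_1\end{pmatrix}.$$
Then $\rho(0,y_n)\ge c|y_n|^{H+1/2}$ for $y_n=(2\pi n,0)$, $n\ge1$.
\end{enumerate}
\end{prp}

\begin{proof}
(1) If $h$ steers $x$ to $y$ and $\|h\|\le1$, then Young's estimate and (\ref{S}) give $|x-y|\le C\|h\|$. This is the lower bound. Next, let $L=|x-y|$ and
$$\dot h_t=1_{[0,1]}(t)\,\big\{\sigma^*(\sigma\sigma^*)^{-1}\big\}(x+t(y-x))\,(y-x).$$
Then $h$ steers $x$ to $y$ and $|\dot h|\le CL$, which suffices by (\ref{N}) if $H\le1/2$. Moreover $|\dot h_s-\dot h_t|\le CL(1\wedge L|s-t|)$ on $[0,1]$. So for $H>1/2$,
$$\|h\|^2\le CL^2\bigg(1+\int_0^1(1\wedge Ls)^2s^{-2H}\,\dd s\bigg)\le CL^2(1+L)^{2H-1}.$$

(2) The control $\dot h=v1_{[0,1]}$ has norm $C|v|$. It steers $x$ to a point $x+G(v)$, where $G$ is continuous and $\langle G(v),v\rangle\ge\kappa|v|^2$. By Brouwer's theorem, $G(v)=y-x$ has a solution with $|v|\le2|y-x|/\kappa$.

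(3) Let $h$ steer $0$ to $y_n$, let $\gamma$ be the first coordinate of $\Gamma$, and let $e(s)=(\cos s,\sin s)$. Then $\dot\gamma=\langle e(\gamma),\dot h\rangle$. Let $I_i$, $1\le i\le n$, be the interval between the first hitting times of $2\pi(i-1)$ and $2\pi i$ by $\gamma$, and let $v_i$ be the mean of $\dot h$ on $I_i$. Since $\langle e(s),v_i\rangle\le0$ on at least half of each period,
\begin{align*}
\pi&\le\int_{I_i}1_{\{\langle e(\gamma_t),v_i\rangle\le0\}}\dot\gamma_t\,\dd t\le\int_{I_i}|\dot h_t-v_i|\,\dd t\\
&\le|I_i|^H\bigg(\iint_{I_i\times I_i}\frac{|\dot h_s-\dot h_t|^2}{|s-t|^{2H}}\,\dd s\,\dd t\bigg)^{1/2}.
\end{align*}
As $\sum_i|I_i|\le1$, (\ref{N}) and Jensen's inequality give $\|h\|^2\ge c\sum_i|I_i|^{-2H}\ge cn^{1+2H}$.
\end{proof}

We can now say exactly when the inequalities hold in their classical form. Note that $\rho$ is continuous, by (\ref{TR}) and Proposition \ref{P}(1). For a probability measure $\mu$, put $\mu P_T=\int P_T(x,\cdot)\,\mu(\dd x)$.

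\begin{cor}\label{C}
Assume {\rm(A)} and let $T\in(0,1]$.
\begin{enumerate}
\item[$(1)$] For all probability measures $\mu,\nu$ and every coupling $\Pi$ of them,
$$\Ent(\mu P_T|\nu P_T)\le\frac C{T^{2H}}\int\rho^2\,\dd\Pi.$$
\item[$(2)$] Each of the inequalities in Theorem $\ref{T}(1),(2)$ holds for all $x,y$ with a cost proportional to $|x-y|^2$ if and only if $\sup_{x\ne y}\rho(x,y)/|x-y|<\infty$. This is the case if $H\le1/2$, or if $\sigma$ is a uniformly positive definite square matrix.
\item[$(3)$] If $H>1/2$, both inequalities hold with a cost proportional to
$$T^{-2H}|x-y|^2(1+|x-y|)^{2H-1},$$
and in general the exponent $2H-1$ cannot be lowered.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), integrate the log-Harnack inequality against $\Pi$, apply Jensen's inequality, and use
\begin{equation}\label{DV}
\Ent(\mu|\nu)=\sup\big\{\mu(\log f)-\log\nu(f):\ f\in\mathscr B_b(\R^d),\ \inf f>0\big\}.
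\end{equation}
If the cost is proportional to $|x-y|^2$, then Theorem \ref{T}(3) bounds $\rho(x,y)$ by a multiple of $1+|x-y|$. Proposition \ref{P}(1) removes the constant term. The remaining assertions are immediate from Theorem \ref{T} and Proposition \ref{P}.
\end{proof}

In Proposition \ref{P}(3) we have $\sigma\sigma^*=I_2$, as for additive noise. Thus for $H>1/2$, unlike in the diffusion case, even the order of growth of the cost is not determined by $\sigma\sigma^*$.

\section{Proof of Theorem \ref{T}}

It suffices to treat $T=1$. Indeed, $T^{-H}X_{Tt}$ solves an equation of type (\ref{E}) with coefficients $T^{1-H}b(T^H\cdot)$ and $\sigma(T^H\cdot)$. These satisfy (A) with the same bounds, and the new control distance between $T^{-H}x$ and $T^{-H}y$ is $T^{-H}\rho(x,y)$.

Let $r=\min\{2,(1-H)^{-1}\}$. Fix $q$ as in (\ref{S}) and $\alpha\in(1/4,H)$, with $1/\alpha\notin\mathbb N$, such that
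\begin{equation}\label{EX}
\alpha+1/q>1,\qquad q/r<\alpha/H.
\end{equation}
For $H<1/2$ this is possible because $H>1/4$: take $\alpha$ near $H$ and $q$ near $(H+\frac12)^{-1}$. For $H\ge1/2$ we have $q/r=1/2$, and any $\alpha$ near $H$ will do.

By a rough path we mean a weakly geometric rough path $\w=(\w^i)_{1\le i\le1/\alpha}$ of finite $1/\alpha$-variation. Put
$$\varrho_I(\w,\tilde\w)=\sum_i\|\w^i-\tilde\w^i\|_{1/(i\alpha);I},\qquad|\w|_I=\varrho_I(\w,\mathbf0),$$
$$\|\w\|_\alpha=\max_i\sup_{0\le s<t\le1}\frac{|\w^i_{s,t}|^{1/i}}{(t-s)^\alpha}.$$
Then $|\w|_I\le3\|\w\|_\alpha|I|^\alpha$ whenever $\|\w\|_\alpha|I|^\alpha\le1$. For an interval $I\subset[0,1]$ let
$$\phi_I(t)=\frac1{|I|}\int_0^t1_I(s)\,\dd s.$$
Its Cameron--Martin norm is $c|I|^{-H}$. We use three standard facts.

\begin{enumerate}
\item[(R1)] \cite[Section 9.4]{FV}. A rough path $\w$ can be translated by any path $h$ of finite $q$-variation. We write the result as $\w+h$. One has $(\w+h)+k=\w+(h+k)$ and, with $C$ uniform on bounded sets,
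$$\varrho_I(\w+h,\tilde\w+k)\le C\big(\varrho_I(\w,\tilde\w)+\|h-k\|_{q;I}\big).$$

\item[(R2)] \cite[Chapters 10 and 11]{FV}. Let $\theta\in\{0,1\}$ and $\zeta\in\R^m$. Solve
$$\dd Y=\theta b(Y)\,\dd t+\sigma(Y)\,\dd(\w+\phi_I\zeta)$$
on $I$ with initial value $x$, and let $F(x,\zeta)$ be the terminal value. Then $F$ is smooth. If $|\w|_I\le1$, its first and second derivatives are bounded by $C$ for $|\zeta|\le1$, and
$$|\partial_xF(x,0)-I_d|+|\partial_\zeta F(x,0)-\sigma(x)|\le C(|\w|_I+|I|).$$
If $\tilde F$ is built from $(\tilde\w,\tilde\theta)$ with $|\tilde\w|_I\le1$, then
$$|F(x,0)-\tilde F(x,0)|\le C(\varrho_I(\w,\tilde\w)+|I|).$$
To obtain this form, regard $\zeta$ as a state variable and the Young pairing of $\w$ with $(\phi_I,t)$ as the driver. Then apply the local Lipschitz continuity of the It\^o--Lyons map to the solution and its derivatives, comparing with the case $\w=\mathbf0$, $\theta=0$.

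\item[(R3)] \cite{CQ}, \cite[Chapter 15]{FV}. Realize $B$ as the coordinate process. The lifts of the dyadic piecewise linear interpolations of $B|_{[0,1]}$ converge to a rough path $\BB$ on a set of full measure. This set is invariant under translation by $\HH$, and on it $\BB(\omega+h)=\BB(\omega)+h$. The lift is self-similar with stationary increments, and $\|\BB\|_\alpha$ has Gaussian tails.
\end{enumerate}

Splitting $[0,1]$ into intervals with $|\BB|_I\le1$ and using (R2) gives $|X_1^x-x|\le C(1+\|\BB\|_\alpha)^{1/\alpha}$. Hence
\begin{equation}\label{MO}
\E|X_1^x-x|^n\le C_n,\qquad n\ge1.
\end{equation}

\subsection{Proof of (1) and (2)}

We shall establish the following three assertions.
\begin{enumerate}
\item[(a)] $X_1^x$ has a continuous density $u^x=C_0\e^{-\ell^x}$ with $2d\le\ell^x<\infty$. For every $\vv>0$ there is $\eta=\eta_\vv>0$ such that
\begin{equation}\label{A1}
\ell^x(z')\le(1+\vv)\ell^x(z),\qquad|z-z'|\le\eta.
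\end{equation}
Moreover, for $p>1$ and $f\in\mathscr B_b(\R^d)$,
\begin{equation}\label{A2}
|P_1f(y)-P_1f(x)|\le C_p|x-y|\sup_{z\in[x,y]}(P_1|f|^p(z))^{1/p}.
\end{equation}
\item[(b)] The inequality (\ref{TR}) holds.
\item[(c)] For $\vv\in(0,1)$ and $\eta>0$,
$$\frac{1-\vv}2\rho(x,z)^2-C_{\vv,\eta}\le-\log\PP(|X_1^x-z|\le\eta)\le\frac{1+\vv}2\rho(x,z)^2+C_{\vv,\eta}.$$
\end{enumerate}

Assume them for the moment. By (\ref{A1}), the probability in (c) with $\eta=\eta_\vv$ lies between $c_\vv\e^{-(1+\vv)\ell^x(z)}$ and $C_\vv\e^{-\ell^x(z)/(1+\vv)}$. Since $\vv$ is arbitrary, (c) yields
\begin{equation}\label{L}
\frac{1-\vv}2\rho(x,z)^2-C_\vv\le\ell^x(z)\le\frac{1+\vv}2\rho(x,z)^2+C_\vv.
\end{equation}
This is a form of Varadhan's estimate \cite{BO15} which is uniform in space. Combining it with (b), and renaming $\vv$ again, we get
\begin{equation}\label{L2}
\ell^x(z)\le(1+\vv)\ell^y(z)+C_\vv(1+\rho(x,y)^2).
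\end{equation}

For $\beta\ge2$ let $J_\beta=\int(u^y/u^x)^\beta u^x\,\dd z$. By (\ref{L2}) with $\vv=1/(2\beta)$,
\begin{equation}\label{J}
J_\beta=C_0\int\e^{(\beta-1)\ell^x-\beta\ell^y}\,\dd z\le\e^{C_\beta(1+\rho(x,y)^2)}\int\sqrt{u^y}\,\dd z.
\end{equation}
The last integral is at most $C$, by (\ref{MO}) and the Cauchy--Schwarz inequality with the weight $(1+|z-y|)^{d+1}$. For $p=\beta/(\beta-1)\in(1,2]$, H\"older's inequality gives
\begin{equation}\label{HO}
(P_1f(y))^p\le P_1f^p(x)\,J_\beta^{p-1},\qquad f\ge0.
\end{equation}

We claim that
\begin{equation}\label{J2}
J_\beta\le\e^{C_\beta\rho(x,y)^2}.
\end{equation}
If $|x-y|\ge1$, then $\rho(x,y)\ge c$ and (\ref{J}) suffices. Let $|x-y|\le1$, so that $\rho(x,z)\le C$ for $z\in[x,y]$. Apply (\ref{A2}) with exponent $\sqrt p$. Then apply (\ref{HO}) and (\ref{J}), also with exponent $\sqrt p$, to the function $|f|^{\sqrt p}$ and the points $x,z$. This gives
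$$|P_1f(y)-P_1f(x)|\le C_p|x-y|\,(P_1|f|^p(x))^{1/p}.$$
By duality, $g=u^y/u^x-1$ has norm at most $C_\beta|x-y|$ in $L^\beta(u^x\,\dd z)$. Since $\int gu^x\,\dd z=0$ and
$$(1+g)^\beta\le1+\beta g+C_\beta(g^2+|g|^\beta),$$
we find $J_\beta\le1+C_\beta|x-y|^2$. By Proposition \ref{P}(1), this proves (\ref{J2}).

Now (\ref{HO}) and (\ref{J2}) give (1) for $p\le2$. For $p>2$, use $(P_1f)^p\le(P_1f^{p/2})^2$. Finally, Jensen's inequality gives, for every $\beta>1$,
\begin{equation}\label{JE}
\Ent\big(P_1(y,\cdot)\,\big|\,P_1(x,\cdot)\big)\le\frac{\log J_\beta}{\beta-1},
\end{equation}
and (2) follows from (\ref{DV}). It remains to verify (a), (b) and (c).

\subsection{Proof of (a)}

We integrate by parts in only $m$ Gaussian directions, supported on a time interval on which the noise is small.

\begin{lem}\label{L1}
There are random variables $M^{x,v}$ and $\tilde M^{x,v}$, measurable in $x,v\in\R^d$, whose $L^n(\PP)$-norms are at most $Cn|v|$ for all real $n\ge1$, and such that for $f\in C_b^1(\R^d)$,
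\begin{align}
P_1f(x+v)-P_1f(x)&=\int_0^1\E\big[f(X_1^{x+sv})M^{x+sv,v}\big]\,\dd s,\label{I1}\\
\E[\nabla_vf(X_1^x)]&=\E\big[f(X_1^x)\tilde M^{x,v}\big].\label{I2}
\end{align}
\end{lem}

\begin{proof}
By (R2), choose $\delta\in(0,1/3)$ such that $G=\partial_\zeta F(x,0)$ satisfies $GG^*\ge\frac\kappa2I_d$ whenever $|\w|_I+|I|\le3\delta$. Let $I_j=[0,2^{-j}\delta]$ and $A_j=|\BB|_{I_j}$ for $j\ge0$, so that $A_j\downarrow0$. Let $\psi$ be smooth and nonincreasing, with $\psi=1$ on $[0,\delta/2]$ and $\psi=0$ on $[\delta,\infty)$. Put
$$\chi_0=\psi(A_0),\qquad\chi_j=\psi(A_j)-\psi(A_{j-1}),\quad j\ge1.$$
Then $\chi_j\ge0$ and $\sum_j\chi_j=1$. Moreover $\chi_j$ vanishes outside $E_j$, where
$$E_0=\{A_0\le\delta\},\qquad E_j=\{A_j\le\delta,\ A_{j-1}\ge\delta/2\}.$$
By the self-similarity and the Gaussian tails in (R3),
\begin{equation}\label{EJ}
\PP(E_j)\le C\exp(-c4^{jH}).
\end{equation}

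Fix $j$, and let $s_j\le C2^{jH}$ be the norm of $\phi_{I_j}$. Decompose $B=B'+\phi_{I_j}\xi$, where $\xi\sim N(0,s_j^{-2}I_m)$ is independent of $B'$, and condition on $B'$. The increments of the noise after $I_j$ do not depend on $\xi$. Hence $f(X_1^x)=g(F(x,\xi))$, where $F$ is built from $\BB'$ on $I_j$ with $\theta=1$, and $g\in C^1$ depends only on $B'$. Where $A_j<2\delta$, define
$$W=G^*(GG^*)^{-1}\partial_xF(x,\xi)\,v,\qquad G=\partial_\xi F(x,\xi).$$
There, the derivative of $f(X_1^x)$ with respect to $x$ in the direction $v$ equals its derivative with respect to $\xi$ in the direction $W$.

By (R2) applied to $\w=\BB$, we have $|W|+|\partial_\xi W|\le C|v|$ on this set. By (R1), $\chi_j$ is Lipschitz in $\xi$, with $|\partial_\xi\chi_j|\le C1_{E_j}$ almost everywhere. It has compact support in $\xi$, because $A_j\ge|B'_{|I_j|}+\xi|$. So integration by parts in $\R^m$ gives
$$\nabla_v\,\E[\chi_jf(X_1^x)\,|\,B']=\E[f(X_1^x)M_j\,|\,B'],$$
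where
$$M_j=s_j^2\chi_j\langle W,\xi\rangle-\operatorname{div}_\xi(\chi_jW),\qquad|M_j|\le C|v|1_{E_j}(1+s_j^2|\xi|).$$
By (\ref{EJ}) and the Cauchy--Schwarz inequality,
$$\sum_j\|M_j\|_{L^n}\le C|v|\sqrt n\sum_j2^{jH}\exp(-c4^{jH}/n)\le Cn|v|.$$
Integrating along $[x,x+v]$, taking expectations and summing over $j$ proves (\ref{I1}), with $M^{x,v}=\sum_jM_j$.

For (\ref{I2}), use the intervals $I_j=[1-2^{-j}\delta,1]$ instead. Now $X_1^x=F(z,\xi)$, where $z=X^x_{1-|I_j|}$ depends only on $B'$. With $G=\partial_\xi F(z,\xi)$ and $W=G^*(GG^*)^{-1}v$, the quantity $(\nabla_vf)(X_1^x)$ is the derivative of $f(X_1^x)$ with respect to $\xi$ in the direction $W$. The rest of the argument is unchanged.
\end{proof}

Identity (\ref{I1}) extends to bounded measurable $f$, and H\"older's inequality then gives (\ref{A2}).

To pass from (\ref{I2}) to pointwise bounds we use the Sobolev embedding; compare \cite{BC}. By (\ref{I2}), $X_1^x$ has a density $u=u^x\in W^{1,1}(\R^d)$, and
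$$\nabla_vu(z)=-u(z)\,\E[\tilde M^{x,v}\,|\,X_1^x=z].$$
Therefore $\int|\nabla\log u|^nu\,\dd z\le(Cn)^n$, that is, $\|\nabla u^{1/n}\|_{L^n}\le C$. For $n\ge2d$, Morrey's inequality gives, with $C$ independent of $n$,
\begin{equation}\label{MR}
|u(z)^{1/n}-u(z')^{1/n}|\le C|z-z'|^{1/2},\qquad|z-z'|\le1.
\end{equation}
The case $n=2d$ and $\int u\,\dd z=1$ show that $u\le C$. Choose $C_0\ge1$ such that $\ell:=\log(C_0/u)\ge2d$. If $u(z)>0$, then (\ref{MR}) with $n=\ell(z)$ implies
$$\big|\e^{-1}-\e^{-\ell(z')/\ell(z)}\big|\le C|z-z'|^{1/2}.$$
This proves (\ref{A1}) at such $z$. By iteration, $u>0$ everywhere, and (a) follows.

\subsection{Proof of (b)}

Let $h$ steer $x$ to $z$, and let $g$ steer $y$ to $x$. We want to run $g$ shortly before time $0$. Setting $\dot h=0$ for negative times could multiply $\|h\|$ by a fixed factor. So we keep $h$ near $0$, and cancel its effect by first running it backwards, at a scale where this is cheap.

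We need two facts on $\HH$. First, multiplication of $\dot g$ by the indicator of an interval is bounded on $\HH$, since the Sobolev order satisfies $|H-1/2|<1/2$. Second, if $\dot k$ vanishes outside an interval $I$ and is $C^1$ on $I$, then
\begin{equation}\label{PC}
\|k\|\le C|I|^{1-H}\Big(\sup_I|\dot k|+|I|\sup_I|\ddot k|\Big).
\end{equation}
Indeed, by (\ref{S}) we may take $|I|=1$, and then the Fourier transform of $\dot k$ is bounded by $C(1+|\cdot|)^{-1}$ times the bracket.

By the representation of \cite{MV} applied to $-B_{-t}$, there is $v\in L^2(\R;\R^m)$ with $\|v\|_{L^2}=\|h\|$ and
$$h_t=c\int_\R\big[s_+^{H-1/2}-(s-t)_+^{H-1/2}\big]v(s)\,\dd s.$$
Replacing $v$ by $v1_{(0,\infty)}$ leaves $h$ unchanged on $[0,\infty)$ and does not increase its norm. After this replacement, $h$ is smooth on $(-\infty,0)$ and
$$|\dot h_{-t}|+t|\ddot h_{-t}|\le C\int_0^\infty(s+t)^{H-3/2}|v(s)|\,\dd s,\qquad t>0.$$
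For $n\in\mathbb Z$ put
$$e_n=\sup_{2^{-n-1}\le t\le2^{-n+2}}\big(t^{1-H}|\dot h_{-t}|+t^{2-H}|\ddot h_{-t}|\big),\qquad\bar e_n=\sum_{i\ge0}2^{-iH/2}e_{n+i}.$$
The Cauchy--Schwarz inequality on dyadic intervals gives
$$e_n\le C\sum_{i\in\mathbb Z}\min\big\{2^{(i+n)/2},\,2^{-(1-H)(i+n)}\big\}\,\|v\|_{L^2(2^i,2^{i+1})}.$$
Two applications of Young's convolution inequality yield $\sum_n\bar e_n^2\le C\|h\|^2$. Hence there is $n$ such that $s=2^{-n}$ satisfies
\begin{equation}\label{PH}
c_\vv\le s\le\vv,\qquad\bar e_n\le\vv\|h\|.
\end{equation}
It suffices to look among more than $C\vv^{-2}$ consecutive integers above $\log_2(1/\vv)$.

Let $S_i=[-2s+2^{-(i+1)/2}s,\,-2s+2^{-i/2}s]$ for $i\ge0$. Let $\pi\colon[-2s,-s]\to[-s,0]$ be the decreasing homeomorphism which maps each $S_i$ affinely onto $[-2^{-i}s,-2^{-i-1}s]$. Define $\tilde h$ by $\tilde h_0=0$ and
$$\dd\tilde h_t=\begin{cases}\dd\big(g_{(t+3s)/s}\big),&t\in[-3s,-2s],\\ \dd\big(h_{\pi(t)}\big),&t\in[-2s,-s],\\ \dd h_t,&\text{otherwise.}\end{cases}$$
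The difference $\tilde h-h$ is the sum of the following pieces.
\begin{itemize}
\item The removed part of $h$ on $[-3s,-s]$. By (\ref{PC}) its norm is at most $Ce_n$.
\item The compressed copy of $g|_{[0,1]}$. By the first fact and (\ref{S}), its norm is at most $Cs^{-H}\|g\|$.
\item The parts of $h\circ\pi$ on the intervals $S_i$. By (\ref{PC}) the $i$-th one has norm at most
$$C(2^{-i}s/|S_i|)^He_{n+i}\le C2^{-iH/2}e_{n+i}.$$
\end{itemize}
So $\tilde h\in\HH$, and (\ref{PH}) gives $\|\tilde h\|\le(1+C\vv)\|h\|+C_\vv\|g\|$.

The solution driven by $\tilde h$ and started from $y$ at time $-3s$ is at $x$ at time $-2s$. On $[-2s,0]$ the driver runs through $h|_{[-s,0]}$ backwards and then forwards, so the solution is again at $x$ at time $0$. It is therefore at $z$ at time $1$. Mapping $[-3s,1]$ affinely onto $[0,1]$ and using (\ref{S}), we obtain
$$\rho(y,z)\le(1+3\vv)^H\big\{(1+C\vv)\|h\|+C_\vv\|g\|\big\}.$$
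Taking infima over $h$ and $g$ and renaming $\vv$ proves (\ref{TR}).

\subsection{Proof of (c)}

We use coupling by change of measure, a method introduced for Harnack inequalities in \cite{ATW}; see \cite{DPT} for other couplings of rough equations. Here the additional drift is piecewise constant and acts with a delay. Its time steps are adapted to a Cameron--Martin path, in the spirit of the partitions in \cite{CLL}.

Fix $K\ge1$ such that $\Omega_0=\{\|\BB\|_\alpha\le K\}$ has probability at least $1/2$. By (\ref{EX}), we may also fix $\gamma$ with
$$\frac qr+1-\frac\alpha H<\gamma<1.$$

\begin{lem}\label{LT}
Let $\eta>0$, $h\in\HH$, $\theta,\tilde\theta\in\{0,1\}$ and $\|\w\|_\alpha\le K$. Let $\Gamma$ solve
$$\dd\Gamma=\theta b(\Gamma)\,\dd t+\sigma(\Gamma)\,\dd(\w+h).$$
Then there are a partition of $[0,1]$ into intervals $I_j=[t_j,t_{j+1}]$, $0\le j<N$, and Borel maps $\tilde\w\mapsto\zeta_j\in\R^m$ depending only on $\tilde\w|_{[0,t_j]}$, with the following properties. The path $k=\sum_j\phi_{I_j}\zeta_j$ always satisfies
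$$\|k\|\le C_\eta(1+\|h\|)^\gamma.$$
If $\|\tilde\w\|_\alpha\le K$, then the solution of
$$\dd Y=\tilde\theta b(Y)\,\dd t+\sigma(Y)\,\dd(\tilde\w+h+k),\qquad Y_0=\Gamma_0,$$
satisfies $|Y_1-\Gamma_1|\le\eta$.
\end{lem}

\begin{proof}
Let $\delta,\tau\in(0,1)$ be small constants, to be chosen independently of $h$. Constants in this proof may depend on $\eta$.

\emph{The partition.} For $t\in[0,1]$ let
$$\lambda(t)=\sup\{s\le\tau:\ \|h\|_{q;[t-s,t+s]}\le\delta\}.$$
This function is $1$-Lipschitz, and $\lambda\ge\lambda_*:=c(1+\|h\|)^{-1/H}$ by (\ref{S}). If $\lambda(t)<s\le\tau$, then $\|h\|^q_{q;[t-s,t+s]}>\delta^q$. Since $\|h\|^q_{q;I}$ is superadditive in $I$,
$$|\{\lambda<s\}|\le\delta^{-q}\int_0^1\|h\|^q_{q;[t-s,t+s]}\,\dd t\le2s\delta^{-q}\|h\|^q_{q;[-1,2]}\le Cs\|h\|^q.$$
It follows that
$$\Lambda:=\int_0^1\frac{\dd t}{\lambda(t)}=\frac1\tau+\int_{\lambda_*}^\tau\frac{|\{\lambda<s\}|}{s^2}\,\dd s\le C(1+\|h\|)^q\log(2+\|h\|).$$
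Let $N=\lceil4\Lambda\rceil$, and define the $I_j$ by $\int_{I_j}\dd t/\lambda=\Lambda/N\in[\frac15,\frac14]$. On each $I_j$ the function $\log\lambda$ varies by at most $1/4$. Hence
$$\tfrac15\e^{-1/4}\lambda(t)\le|I_j|\le\tfrac14\e^{1/4}\lambda(t),\qquad t\in I_j,$$
and in particular
\begin{equation}\label{PA}
c\lambda_*\le|I_j|\le\tau,\qquad|I_j|\le3|I_{j+1}|,\qquad\|h\|_{q;I_j}\le\delta.
\end{equation}

\emph{One step.} Suppose that $\|\tilde\w\|_\alpha\le K$. By (R1) and (\ref{PA}), both $|\w+h|_{I_j}$ and $|\tilde\w+h|_{I_j}$ are at most $C(\delta+\tau^\alpha)$. Let $F_j$ be the map in (R2) for $\tilde\w+h$, $\tilde\theta$ and $I_j$, so that $Y_{t_{j+1}}=F_j(Y_{t_j},\zeta_j)$. By (R1) and (R2), there is a constant $C_1$, the same for all small $\delta$ and $\tau$, such that
\begin{equation}\label{O1}
|F_j(\Gamma_{t_j},0)-\Gamma_{t_{j+1}}|\le C_1|I_j|^\alpha.
\end{equation}
Let $D_j=\{\sigma^*(\sigma\sigma^*)^{-1}\}(\Gamma_{t_j})$. By Taylor's formula and (R2), for small $|Z|$,
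$$|F_j(\Gamma_{t_j}+Z,-D_jZ)-F_j(\Gamma_{t_j},0)|\le C(\delta+\tau^\alpha+|Z|)|Z|.$$
Choose $\delta$ and $\tau$ so small that $2C_1\tau^\alpha\le\eta$ and
\begin{equation}\label{O2}
|F_j(\Gamma_{t_j}+Z,-D_jZ)-F_j(\Gamma_{t_j},0)|\le\frac{|Z|}6,\qquad|Z|\le6C_1\tau^\alpha.
\end{equation}

\emph{The control.} For an arbitrary $\tilde\w$, define recursively
$$Z_j=Y_{t_j}-\Gamma_{t_j},\qquad\zeta_j=-D_jZ_j\,1_{\{|Z_j|\le6C_1|I_j|^\alpha\}}.$$
These depend only on $\tilde\w|_{[0,t_j]}$. If $\|\tilde\w\|_\alpha\le K$ and $|Z_j|\le6C_1|I_j|^\alpha$, then (\ref{O1}) and (\ref{O2}) give $|Z_{j+1}|\le2C_1|I_j|^\alpha$. For $j+1<N$ this is at most $6C_1|I_{j+1}|^\alpha$, by (\ref{PA}). Since $Z_0=0$, induction yields $|Z_N|\le2C_1\tau^\alpha\le\eta$.

Finally, (\ref{N}) implies
$$\|k\|\le C\Big(\sum_j\big(|\zeta_j|\,|I_j|^{-H}\big)^r\Big)^{1/r}.$$
For $H\le1/2$ this is the first line of (\ref{N}). For $H>1/2$ it follows from the second line, because $\dot k$ is constant on each $I_j$ and $\int_I\int_{\R\setminus I}|s-t|^{-2H}\,\dd s\,\dd t=C|I|^{2-2H}$. As $|\zeta_j|\le C|I_j|^\alpha$ for every $\tilde\w$, we conclude that
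$$\|k\|\le CN^{1/r}\lambda_*^{\alpha-H}\le C(1+\|h\|)^\gamma.\qedhere$$
\end{proof}

We first prove the right-hand inequality in (c). Let $h$ steer $x$ to $z$, with $\|h\|\le\rho(x,z)+1$. Apply Lemma \ref{LT} with $\w=\mathbf0$, $\theta=0$, $\tilde\w=\BB$, $\tilde\theta=1$ and $\Gamma_0=x$. The random path $v=h+k$ satisfies
$$\|v\|\le a:=\|h\|+C_\eta(1+\|h\|)^\gamma,$$
and $|X_1^x(B+v)-z|\le\eta$ on $\Omega_0$.

Write $B=B'+\sum_j\phi_{I_j}\xi_j$, where $B'$ is independent of $\xi=(\xi_j)$, and $\xi$ has a density proportional to $\exp(-\frac12\|\sum_j\phi_{I_j}\xi_j\|^2)$. For fixed $B'$, the vector $\zeta_j$ depends only on $\xi_0,\dots,\xi_{j-1}$. So $\xi\mapsto\xi+\zeta$ is a triangular bijection which preserves Lebesgue measure. Combining this change of variables with the Cameron--Martin formula for $h$, we get, for measurable $U\ge0$,
\begin{equation}\label{G}
\E U(B)=\E\big[U(B+v)\,\e^{-\langle B,v\rangle-\|v\|^2/2}\big].
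\end{equation}
Here $\langle B,\cdot\rangle$ is the Wiener integral, extended linearly to the finite-dimensional space in which $v$ takes its values.

The same identity holds with $-sv$ in place of $v$, for any $s>0$. With $U=1$ it gives $\E\e^{s\langle B,v\rangle}\le\e^{s^2a^2/2}$, so that $\PP(\langle B,v\rangle\ge2a)\le\e^{-2}<1/4$. Thus (\ref{G}) implies
$$\PP(|X_1^x-z|\le\eta)\ge\E\big[1_{\Omega_0}\e^{-\langle B,v\rangle-a^2/2}\big]\ge\tfrac14\e^{-2a-a^2/2}.$$
Since $\gamma<1$, this is the required bound.

For the left-hand inequality we combine Gaussian isoperimetry with rough path translation, as in \cite{FO,CLL}. Define $R\ge0$ by $\PP(|X_1^x-z|\le\eta)=\e^{-R^2/2}$. By Borell's inequality \cite{B}, the set $\Omega_0+\{h:\|h\|\le R\}$ has inner measure at least $\PP(N(0,1)\le R)>1-\e^{-R^2/2}$. Hence there are $\omega\in\Omega_0$ and $h\in\HH$ with
$$\|h\|\le R,\qquad|X_1^x(\omega+h)-z|\le\eta.$$
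Apply Lemma \ref{LT} with $\w=\BB(\omega)$, $\theta=1$, $\tilde\w=\mathbf0$ and $\tilde\theta=0$. Then $h+k$ steers $x$ to a point $z'$ with $|z'-z|\le2\eta$. By (b), the symmetry of $\rho$ and Proposition \ref{P}(1),
$$\rho(x,z)\le(1+\vv)\rho(x,z')+C_{\vv,\eta}\le(1+\vv)\big\{R+C_\eta(1+R)^\gamma\big\}+C_{\vv,\eta}.$$
As $\gamma<1$ and $\vv$ is arbitrary, this completes the proof of (c).

\subsection{Proof of (3)}

Let $\mathcal E=\Ent(P_1(y,\cdot)|P_1(x,\cdot))$. Since $\ell^y\ge0$, we have $\mathcal E\le\E\,\ell^x(X_1^y)$. By (\ref{L}), (b) and the symmetry of $\rho$,
$$\ell^x(z)\le\frac{1+C\vv}2\rho(x,y)^2+C_\vv(1+\rho(y,z)^2).$$
Proposition \ref{P}(1) and (\ref{MO}) give $\E\rho(y,X_1^y)^2\le C$. This proves the upper bound on $\mathcal E$.

For the lower bound, use (\ref{MO}) to choose a radius $\eta$, depending on $\vv$ but not on $y$, such that $D=\{z:|z-y|\le\eta\}$ satisfies $P_1(y,D)\ge1-\vv$. Take $f=1+1_D/P_1(x,D)$ in (\ref{DV}). By (c),
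$$\mathcal E\ge(1-\vv)\log\frac1{P_1(x,D)}-\log2\ge\frac{(1-\vv)^2}2\rho(x,y)^2-C_\vv.$$

Finally, suppose that (2) holds with cost $\Psi$. Then $\Psi\ge\mathcal E$ by (\ref{DV}). If instead (1) holds with cost $\Psi$, then duality gives $\Psi\ge(p-1)\log J_\beta$ for $\beta=p/(p-1)$, and again $\Psi\ge\mathcal E$ by (\ref{JE}). The last assertion of (3) follows by taking $\vv=1/4$. \qed

\end{document}
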